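\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathbf k}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Fixed loci of symplectic involutions via fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kamenova, Mongardi and Oblomkov on the fixed locus of a symplectic involution of a manifold of $K3^{[n]}$ type, including the corrected count of components. A scaling argument shows that a general invariant subscheme of the surface consists of free orbits and powers of maximal ideals. This replaces the theory of quiver varieties. The same argument applies to generalized Kummer varieties.
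\end{abstract}

\maketitle

\section{Introduction}

A symplectic involution of a hyperk\"ahler manifold $X$ is an automorphism of order two that fixes the holomorphic two-form. This note concerns the fixed locus of such an involution when $X$ is of $K3^{[n]}$ type, that is, a deformation of the Hilbert scheme $S^{[n]}$ of a $K3$ surface $S$.

For $n=1$ there are eight fixed points, by Nikulin \cite{Nik1}. For $n=2$ there are $28$ points and a $K3$ surface, by work of Camere \cite{Cam} and Mongardi \cite{Mon1}. The general case is the main theorem of Kamenova, Mongardi and Oblomkov \cite{KMO}. The count first printed there is incorrect (see Remark \ref{rem:count}), so we prove the statement as corrected in their erratum and in \cite{KMO2}. We regard a point as a manifold of $K3^{[0]}$ type, and we put
\[
\psi(q)=\sum_{k\ge0}q^{k(k+1)/2}=\sum_{j\in\ZZ}q^{2j^2+j}.
\]

\begin{thm}\label{main}
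Let $\iota$ be a symplectic involution of a manifold $X$ of $K3^{[n]}$ type. Every connected component of the fixed locus $X^\iota$ is of $K3^{[m]}$ type for some $0\le m\le n/2$. The number of components of dimension $2m$ is the coefficient of $q^{n-2m}$ in
\[
\psi(q)^8=1+8q+28q^2+64q^3+126q^4+\cdots.
\]
In particular, the largest dimension is $2\lfloor n/2\rfloor$. It is attained by one component for even $n$ and by eight components for odd $n$.
\end{thm}

As in \cite{KMO}, the first step is a reduction to Hilbert schemes.

\begin{thm}\label{natural}
The pair $(X,\iota)$ is deformation equivalent to $(S^{[n]},i^{[n]})$, where $i$ is a symplectic involution of a projective $K3$ surface $S$.
\end{thm}

This step rests on the same three earlier results as in \cite{KMO}: the Torelli theorem, the description of the walls of the ample cone, and Mongardi's computation of the coinvariant lattice. We also keep from \cite{KMO} the idea of ruling out a bad lattice embedding by means of a wall. After a small deformation, a single twistor line then leads to a manifold isomorphic to $S^{[n]}$. We need neither a classification of lattice embeddings nor a comparison of birational pairs.

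The main simplification is in the second step, which finds the components of the fixed locus in $S^{[n]}$. In \cite{KMO,KMO2} and in the work of Bryan and Gyenge \cite{BG}, the local fixed loci are identified with Nakajima quiver varieties. One then needs to know their dimensions, which of them are non-empty, and that they are connected \cite{Nak1,CB}. Beckmann and Oberdieck \cite{BO} use equivariant derived categories and Bridgeland stability instead.

We look only at a general point of each component. The part of such a subscheme that sits at a fixed point $p$ cannot be moved off $p$ equivariantly. Its equivariant deformations therefore form a compact symplectic manifold, and scaling the coordinates at $p$ shows that this manifold is a point. So its ideal is $\GL_2$-invariant, hence a power $\mm_p^k$. The exponents of $\psi$ are the colengths of these fat points.

The description of a general point by rigid clusters and free orbits is already in \cite{BG,KMO2}, where it is deduced from quiver varieties. The labelling of the local components by staircase partitions is also known (see \cite{Gor}), as are the $\GL_2$-invariant ideals (see \cite{BeG}). The use of a $\CC^*$-action that rescales a symplectic form is a standard device, as in \cite{Nak1,Nak2}. Our contribution is the observation that this device suffices to find all the components.

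The second step applies equally to the generalized Kummer variety $K_n(A)\subset A^{[n+1]}$ of an abelian surface $A$. For $\gamma\in A[2]$, let $[\gamma]$ be the corresponding element of the group ring $\ZZ[A[2]]$.

\begin{thm}\label{kummer}
Let $c\in A$ be a point such that $\epsilon=(n+1)c$ lies in $A[2]$. Let $(X,\iota)$ be deformation equivalent to $K_n(A)$ with the involution induced by $x\mapsto 2c-x$. Every component of $X^\iota$ is of $K3^{[m]}$ type for some $m$. The number of components of dimension $2m$ is the coefficient of $q^{n+1-2m}[\epsilon]$ in $\prod_{\gamma\in A[2]}\psi(q[\gamma])$.
\end{thm}

This product is the series in the erratum to \cite{KMO}, where the coefficient of $[0]$ is used. By \cite{BNS} and \cite[Theorem 2.1]{HT}, Theorem \ref{kummer} covers every involution of a manifold of Kummer $n$ type, $n\ge2$, that acts trivially on $H^2$ and is not a deformation of a translation.

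\section{Preliminaries}

Let $\iota$ be an involution of a complex manifold that preserves a holomorphic symplectic form $\sigma$. Its fixed locus is smooth, because $\iota$ can be linearized near a fixed point. The two eigenspaces of $d\iota$ are $\sigma$-orthogonal, so $\sigma$ restricts to a symplectic form on the fixed locus.

\begin{defn}
A deformation of a pair $(X,\iota)$ is a smooth proper family of hyperk\"ahler manifolds over a connected manifold, with a fibrewise involution, which has $(X,\iota)$ as a fibre. Two pairs are deformation equivalent if they are joined by a chain of such families.
\end{defn}

The fixed locus of the total space is proper over the base. It is also submersive over the base, as one sees by averaging lifts of tangent vectors. Hence the number and the deformation types of the components of $X^\iota$ depend only on the deformation class of the pair.

Now let $X$ be hyperk\"ahler and let $\iota$ be symplectic. We give $H^2(X,\ZZ)$ the Beauville--Bogomolov form. We write $T$ for the invariant lattice of $\iota^*$, and $N=T^\perp$ for the coinvariant lattice, on which $\iota^*=-1$. The period plane $P=\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$ lies in $T_\RR$, so $N\subset\Pic(X)$. The invariant K\"ahler classes form a non-empty open subset $\mathcal K$ of $P^\perp\cap T_\RR$. We use two standard ways of deforming the pair (see \cite{Huy,Mon2}).

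\emph{Small deformations.} The involution extends over its fixed locus in the Kuranishi space. By local Torelli, this realizes every positive plane in $T_\RR$ near $P$ as a period plane. Rational planes are dense, and they give projective manifolds by \cite[Theorem 3.11]{Huy}.

\emph{Twistor deformations.} For $\omega\in\mathcal K$, the involution preserves the Ricci-flat metric in the class $\omega$ and its three K\"ahler forms. So it acts on the twistor family. Every plane in $P\oplus\RR\omega$ is the period plane of a fibre.

For the rest of this section, $X$ is of $K3^{[n]}$ type with $n\ge2$. Let $U$ be the hyperbolic plane. A standard basis of $U$ is a pair $e,f$ with $e^2=f^2=0$ and $(e,f)=1$. Markman \cite[Section 9]{Mar} attaches to $X$ a primitive embedding of $H^2(X,\ZZ)$ into the Mukai lattice $\Lambda=U^4\oplus E_8(-1)^2$. It is defined up to $O(\Lambda)$ and is compatible with parallel transport. Its image is $v^\perp$, where $v$ is primitive of square $2n-2$ and is declared to be of type $(1,1)$. For the Hilbert scheme (or Douady space) $S^{[n]}$ of a $K3$ surface it has the form
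\begin{equation}\label{split}
\begin{gathered}
\Lambda=K\oplus U,\qquad v^\perp=K\oplus\ZZ\delta,\\
v=e+(n-1)f,\qquad \delta=e-(n-1)f,
\end{gathered}
\end{equation}
where $K=H^2(S,\ZZ)$ and $2\delta$ is the class of the exceptional divisor.

\begin{thm}[Torelli theorem; Verbitsky, Markman]\label{torelli}
Let $X$ and $X'$ be of $K3^{[n]}$ type. Suppose that a Hodge isometry $H^2(X',\ZZ)\to H^2(X,\ZZ)$ extends to the Mukai lattices and sends some K\"ahler class to a K\"ahler class. Then it is induced by a unique isomorphism $X\to X'$.
\end{thm}

Existence is \cite[Theorems 1.3 and 9.8]{Mar}. Uniqueness follows from \cite[Proposition 10]{Bea2} and \cite[Theorem 2.1]{HT}. We also need two facts about cones.

\begin{thm}[Boucksom \cite{Bou}]\label{kahler}
A class in the positive cone of $X$ is K\"ahler if it has positive degree on every rational curve.
\end{thm}

\begin{prop}\label{wall}
Suppose that $X$ is projective. Let $w\in\Lambda$ be a non-zero class of type $(1,1)$ with $w^2\ge-2$ and $|(w,v)|\le v^2/2$. Then $w$ is not orthogonal to any ample class.
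\end{prop}

\begin{proof}
By Bayer, Hassett and Tschinkel \cite[Theorem 1]{BHT}, the functional $(w,-)$ lies in the Mori cone as soon as it is positive on one ample class. So it cannot take both signs on the ample cone. It is non-zero on $\Pic(X)$ because $w\notin\ZZ v$. As the ample cone is open, it has no zero there.
\end{proof}

The last input is the following.

\begin{thm}[Mongardi {\cite[Corollary 37]{Mon3}}]\label{e8}
The coinvariant lattice $N$ of a symplectic involution of $X$ is isometric to $E_8(-2)$.
\end{thm}

The proof in \cite{Mon3} uses that $\iota$ acts trivially on the discriminant group of $H^2(X,\ZZ)$. Fu, Wang and Zheng \cite[Theorem 1.1]{FWZ} recently pointed out a gap in that step and gave a new proof of it.

\section{Components of the fixed locus}

We begin with the reduction to Hilbert schemes.

\begin{proof}[Proof of Theorem \ref{natural}]
A small deformation of a pair $(S,i)$ makes $S$ projective, so we may ignore projectivity and assume $n\ge2$. By Lemma \ref{lattice}, the Mukai lattice of $X$ has a decomposition \eqref{split} with $N\subset K$. Here $K$ is even and unimodular of signature $(3,19)$. We have $T=K^+\oplus\ZZ\delta$, where $K^+=K\cap T$.

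First we deform the pair so that $\Pic(X)=N\oplus\ZZ\delta$. After a small deformation, $\delta$ is not orthogonal to $P$. The open subset $P+\mathcal K$ of $T_\RR$ then meets the hyperplane $\delta^\perp=K^+_\RR$. Avoiding countably many hyperplanes of $K^+_\RR$, we find $\omega\in\mathcal K$ and a vector $u\in(P+\omega)\cap K^+_\RR$ that is orthogonal to no non-zero element of $K^+$. Replace $X$ by a twistor fibre with period plane $(P\oplus\RR\omega)\cap\delta^\perp$. This plane lies in $K^+_\RR$, so $N\oplus\ZZ\delta\subset\Pic(X)$. It also contains $u$. So if $x\in K$ is of type $(1,1)$, then $x+\iota^*x\in K^+$ is orthogonal to $u$, which forces $x\in N$. Hence $\Pic(X)=N\oplus\ZZ\delta$.

We claim that this pair is isomorphic to some $(S^{[n]},i^{[n]})$. Choose an invariant K\"ahler class on the new $X$ and write it as
\[
\alpha=\kappa+t\delta,\qquad \kappa\in K^+_\RR.
\]
By openness we may take $t\ne0$. The class $\kappa$ is of type $(1,1)$, and $\kappa^2>0$ because $\delta^2<0$.

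By surjectivity of the period map, there is a $K3$ surface $S$ with a Hodge isometry $H^2(S,\ZZ)\cong K$. Its Picard lattice $N\cong E_8(-2)$ has no vector of square $-2$, so one of $\pm\kappa$ is a K\"ahler class on $S$. By the Torelli theorem for $K3$ surfaces, $\iota^*|_K$ is induced by a symplectic involution $i$ of $S$. (For these three facts see \cite[Chapters 7 and 8]{HuyK3}.)

Matching the decompositions \eqref{split} for $S^{[n]}$ and $X$ gives an equivariant Hodge isometry $H^2(S^{[n]},\ZZ)\cong H^2(X,\ZZ)$ that extends to the Mukai lattices. Let
\[
\alpha'=\kappa'+t'\delta,\qquad \kappa'\in K^+_\RR,\quad t'\neq0,
\]
be the image of an invariant K\"ahler class of $S^{[n]}$. We are free to change the sign of the isometry on $K$ and on $U$ separately. So we may assume that $\kappa'$ lies in the same half of the cone of positive $(1,1)$-classes as $\kappa$, and that $t'/t>0$. The segments from $\alpha$ to $\kappa$ and from $\kappa'$ to $\alpha'$ consist of positive classes, so $\alpha'$ lies in the positive cone of $X$.

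The degree on a curve $C\subset X$ is given by pairing with an element of $\Pic(X)_\QQ$, so it vanishes on $K^+_\RR$. Therefore
\[
\alpha'\cdot C=(t'/t)\,\alpha\cdot C>0,
\]
and $\alpha'$ is K\"ahler by Theorem \ref{kahler}. Theorem \ref{torelli} now gives an isomorphism $X\cong S^{[n]}$. By its uniqueness statement, this isomorphism carries $\iota$ to $i^{[n]}$.
\end{proof}

Next we find the fixed components in a Hilbert scheme.

\begin{prop}\label{components}
Let $S$ be a projective $K3$ or abelian surface, and let $i$ be a symplectic involution whose fixed set $\Sigma$ is finite and non-empty. The connected components of the fixed locus $F\subset S^{[n]}$ correspond bijectively to the solutions of
\begin{equation}\label{length}
2m+\sum_{p\in\Sigma}\frac{k_p(k_p+1)}2=n
\end{equation}
in non-negative integers $m$ and $\kk=(k_p)_{p\in\Sigma}$. The component attached to $(m,\kk)$ is of $K3^{[m]}$ type, and it is the closure of
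\[
F_\kk=\{Z\in F:\ I_{Z,p}=\mm_p^{k_p}\text{ for all }p\in\Sigma\}.
\]
\end{prop}

\begin{proof}
Write $Z\in F$ as $Z'\sqcup\bigsqcup_{p\in\Sigma}Z_p$, where $Z_p$ is supported at $p$ and $Z'$ misses $\Sigma$. These pieces deform independently. More precisely, the analytic germ of $F$ at $Z$ is the product of the germs of the fixed loci at $Z'$ and at the $Z_p$. Near $p$ there are analytic coordinates in which $i=-1$, so Lemma \ref{local} applies to each $Z_p$.

The function $\ell(Z)=\sum_p\operatorname{length}Z_p$ is Zariski upper semicontinuous, as one sees from the Hilbert--Chow morphism. Let $F^\circ$ be the set of points at which $\ell$ attains its minimum on their component of $F$. Since $F$ is smooth, its components are irreducible. So $F^\circ$ meets each of them in a dense, connected, Zariski open subset. We show that the connected components of $F^\circ$ are the sets $F_\kk$.

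Let $Z\in F^\circ$. By minimality of $\ell(Z)$, every small invariant deformation of $Z_p$ is still supported at $p$. By Lemma \ref{local}(i), $Z$ lies in some $F_\kk$. Conversely, Lemma \ref{local}(ii) shows that each $F_\kk$ is open in $F$ for the classical topology. As $\ell$ is constant on $F_\kk$ and $F^\circ$ is dense, we get $F_\kk\subset F^\circ$. Thus $F^\circ$ is the disjoint union of the open sets $F_\kk$.

The involution is free on $S\setminus\Sigma$, so $Z'$ is the preimage of a unique subscheme of $Y_0=(S\setminus\Sigma)/i$. Hence $F_\kk$ is non-empty exactly when \eqref{length} holds for some $m\ge0$. In that case, taking the preimage and adding the fat points defines a bijective morphism $Y_0^{[m]}\to F_\kk$. Its source is irreducible \cite{Fog}, so $F_\kk$ is connected. This proves the bijection.

The closure of $F_\kk$ is a smooth projective symplectic variety. We have just seen that it is birational to $Y^{[m]}$, where the $K3$ surface $Y$ is the minimal resolution of $S/i$. If $m=0$, it is a point. If $m\ge1$, it is hyperk\"ahler, because $\pi_1$ and $h^{2,0}$ are birational invariants. Birational projective hyperk\"ahler manifolds are deformation equivalent \cite[Theorem 4.6]{Huy}, so it is of $K3^{[m]}$ type.
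\end{proof}

\begin{ex}
Let $S$ be a $K3$ surface, so that $|\Sigma|=8$, and let $n=3$. For $m=1$, exactly one $k_p$ equals $1$, which gives eight $K3$ surfaces. For $m=0$, we get the $56$ ideals $\mm_p\mm_{p'}\mm_{p''}$ and the eight ideals $\mm_p^2$, hence $64$ isolated points.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{natural}, we may assume that $(X,\iota)=(S^{[n]},i^{[n]})$ with $S$ projective. The involution $i$ has eight fixed points \cite{Nik1}. So for given $m$, the number of solutions of \eqref{length} is the coefficient of $q^{n-2m}$ in $\psi(q)^8$. The theorem follows from Proposition \ref{components}.
\end{proof}

\begin{rem}\label{rem:count}
The number originally printed in \cite[Theorem 1.1]{KMO} is the coefficient of $q^{n-2m}$ in $(1+q+q^3)^8$. It counts the components with all $k_p\le2$, and first differs from the true number at $n-2m=6$, where it gives $336$ instead of $344$. The bounds stated with it, namely $m\ge n/2-12$ and $n\le24$ for isolated points, fail for the same reason. For instance, $\mm_p^7$ is an isolated fixed point of $S^{[28]}$.
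\end{rem}

We end with the Kummer case.

\begin{proof}[Proof of Theorem \ref{kummer}]
We may assume that $X=K_n(A)$, the fibre over $0$ of the sum map $A^{[n+1]}\to A$. Apply Proposition \ref{components} to $A^{[n+1]}$ and $i(x)=2c-x$. The fixed points of $i$ are the points $c+\gamma$ with $\gamma\in A[2]$, and each free orbit has sum $2c$. Put $d_\gamma=k_{c+\gamma}(k_{c+\gamma}+1)/2$. On $F_\kk$, and hence on its closure, the sum map takes the constant value
\[
2mc+\sum_\gamma d_\gamma(c+\gamma)=\epsilon+\sum_\gamma d_\gamma\gamma.
\]
So $X^\iota$ is the union of the components with $\sum d_\gamma\gamma=\epsilon$. Those of dimension $2m$ have $\sum d_\gamma=n+1-2m$, and they are counted by the stated coefficient.
\end{proof}

\appendix

\section{The lattice computation}

Here $X$ is of $K3^{[n]}$ type with $n\ge2$, and $N$ is the coinvariant lattice of a symplectic involution. The class $w$ below is the one used in \cite{KMO}. The role of Eichler's criterion is noted in \cite[Section 2]{KMO2}.

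\begin{lem}\label{lattice}
There is a hyperbolic plane in $\Lambda$, orthogonal to $N$, with a standard basis $e,f$ such that $v=e+(n-1)f$.
\end{lem}

\begin{proof}
After a small deformation $X$ is projective, and so has an invariant ample class $h$. Let $R$ be the orthogonal complement of $N\cong E_8(-2)$ in $\Lambda$. It has signature $(4,12)$. Since $\Lambda$ is unimodular, it projects onto $R^\vee$ and onto $N^\vee=\frac12N$, and $R^\vee/R\cong N^\vee/N\cong(\ZZ/2)^8$. As $v\in R$ is primitive, it follows that $(v,R)$ is $\ZZ$ or $2\ZZ$.

Suppose that $(v,R)=2\ZZ$. Then $v/2\in R^\vee$, so $w=(v+a)/2$ lies in $\Lambda$ for some $a\in N$. We may change $a$ by any element of $2N$. Every coset of $2E_8$ in $E_8$ contains a vector of square at most $4$, because $E_8$ has covering radius $1$ \cite[Chapter 4]{CS}. So we may take $a^2\ge-8$. Then $w$ is of type $(1,1)$ and
\[
w^2=(v^2+a^2)/4\ge-2,\qquad (w,v)=v^2/2,\qquad (w,h)=0.
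\]
This contradicts Proposition \ref{wall}. Hence $(v,R)=\ZZ$.

An even indefinite lattice splits off a copy of $U$ if its rank exceeds the number of generators of its discriminant group by at least three \cite[Corollary 1.13.5]{Nik2}. Applying this twice, we get $U\oplus U\subset R$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, the group $O(R)$ is then transitive on the vectors $x$ of given square with $(x,R)=\ZZ$. If $e_0,f_0$ is a standard basis of the first copy of $U$, some isometry of $R$ therefore sends $e_0+(n-1)f_0$ to $v$. Let $e,f$ be the images of $e_0,f_0$.
\end{proof}

\section{The local case}

The Hilbert scheme $H=(\CC^2)^{[d]}$ is smooth, and $dx\wedge dy$ induces a symplectic form $\sigma$ on it \cite{Fog,Bea1}, \cite[Chapter 1]{Nak2}. The group $\GL_2(\CC)$ acts on $H$, and $g^*\sigma=\det(g)\sigma$, as one checks on the locus of distinct points. In particular, $\iota=-1$ preserves $\sigma$. Let $\mm=(x,y)\subset\CC[x,y]$. The ideal $\mm^k$ has colength $k(k+1)/2$.

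\begin{lem}\label{local}
Let $Z\in H^\iota$.
\begin{itemize}
\item[(i)] If all points of $H^\iota$ near $Z$ are supported at the origin, then $I_Z=\mm^k$ for some $k\ge0$.
\item[(ii)] If $I_Z=\mm^k$, then $Z$ is an isolated point of $H^\iota$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $C$ be the connected component of $H^\iota$ through $Z$. It is smooth, hence irreducible. The subschemes supported at the origin form a projective subvariety of $H$. This subvariety contains a neighbourhood of $Z$ in $C$, so it contains $C$. Thus $C$ is projective, and $H^0(C,\Omega_C^2)$ injects into $H^2(C,\CC)$.

The group $\GL_2(\CC)$ is connected and commutes with $\iota$. So it preserves $C$ and acts trivially on $H^2(C,\CC)$. But it multiplies $\sigma|_C$ by the determinant, so $\sigma|_C=0$. Since $\sigma|_C$ is symplectic, $C=\{Z\}$.

It follows that $I_Z$ is $\GL_2(\CC)$-invariant, and in particular homogeneous. The forms of a given degree make up an irreducible representation. So if $k$ is the lowest degree occurring in $I_Z$, then $I_Z$ contains all forms of degree $k$, and $I_Z=\mm^k$.

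(ii) The tangent space of $H$ at $Z$ is
\[
V=\operatorname{Hom}_{\CC[x,y]}(\mm^k,\CC[x,y]/\mm^k)=\bigoplus_j V_j,
\]
where $V_j$ consists of the maps that lower degree by $j$. Only $j\ge1$ occurs, because $\mm^k$ is generated in degree $k$ and the quotient lives in lower degrees. A scalar $s\in\CC^*$ acts on $V_j$ by $s^j$ and multiplies $\sigma$ by $s^2$. Hence $\sigma(V_j,V_l)=0$ unless $j+l=2$, that is, unless $j=l=1$. As $\sigma$ is non-degenerate, $V=V_1$. So $\iota$ acts on $V$ as $-1$, and the tangent space of $H^\iota$ at $Z$ is zero.
\end{proof}

\end{document}
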